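# Thermodynamics of dynamical black holes on a canonical horizon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ashtekar, Paraizo and Shu have extended the first and second laws of black hole thermodynamics to dynamical horizons that are arbitrarily far from equilibrium. But one black hole has infinitely many dynamical horizons, each with its own history of entropy, mass and spin. We remove this ambiguity by requiring that the entropy grow as fast as possible for a given dissipation. This defines a covariant, non-local flow of marginally trapped surfaces. We prove that the flow is locally well posed, without symmetry, smallness or energy conditions, so that exactly one such horizon passes through each strictly stable future marginally trapped surface. If the black hole starts from, or settles down to, a non-extremal equilibrium, supertranslations act simply transitively on the horizons that do likewise, and one of these is canonical. The entropy obeys an exact transformation law under this group. The first law holds in the Hawking–Hartle form, with no expansion about equilibrium.

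## I. Introduction

The laws of black hole mechanics were first stated for Killing horizons and event horizons [1]. The former exist only in equilibrium, and the latter can be located only when the whole future is known. The world tubes of marginally trapped surfaces (MTSs) have neither defect [2,3]. Their equilibrium portions are called isolated horizon segments (IHSs), and their evolving portions dynamical horizon segments (DHSs).

Recently Ashtekar, Paraizo and Shu (APS) built a thermodynamics on these tubes [4]. They assign to each MTS the mass, surface gravity and angular velocity of the Kerr black hole with the same area and spin. They then obtain finite first and second laws on every DHS, and conclude that the entropy of a dynamical black hole is a quarter of the area of an MTS.

### A. Limitations of the present framework

The first limitation is that a black hole does not determine its DHS. The evolution of an MTS involves a free function of three variables [5,6], and the resulting tubes interweave [7]. The known existence theorems fix this function by means of an auxiliary foliation of space-time, which may be space-like [8] or null [9]. The quantities in the two laws therefore depend on a choice that is external to the black hole. APS list the selection of a preferred DHS as an open problem.

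The closest earlier attempt is due to Gourgoulhon and Jaramillo [10], who proposed that an entropy principle should make the selection. Their maximum principle prescribes the ingoing component of the evolution vector in a 3+1 decomposition. As they note, it gives an area that is only continuous at the junction with an IHS. They also proposed phenomenological alternatives, but gave no existence theorem.

The second limitation is that the entropies of different DHSs have not been related. APS ask whether some group relates the horizons of one black hole, and whether the entropy transforms in a definite way under it.

The third concerns the form of the first law. Near equilibrium a single vector field both generates the evolution and measures the infalling energy, and the gravitational flux is the square of its shear [11]. For MTSs this form is known for slowly evolving horizons [5] and at first and second order in perturbation theory [12,13]. In the exact law of APS the two vector fields differ, and the flux contains an additional field $\zeta_a$.

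### B. Overcoming the limitations: Steepest entropy ascent

The infalling flux defines a quadratic form on the deformations of an MTS, which plays the role of Onsager's dissipation function [14]. We evolve each MTS along the gradient of the area with respect to this form, and call the result a *gradient horizon*. We establish the following.

1. Exactly one maximal gradient horizon passes through each strictly stable MTS with negative ingoing expansion, however far it is from equilibrium (Theorem 1).
2. Suppose the black hole approaches a non-extremal equilibrium at an integrable rate. Then the gradient horizons that approach it correspond one-to-one to the cuts of the equilibrium horizon. Supertranslations act simply transitively on them, and one is canonical (Theorem 2 and Corollary 1).
3. On a gradient horizon the Hawking–Hartle form of the first law is exact. A supertranslation changes the entropy by a weighted flux, whose effect at late times is at most a bounded shift of time (Section V).

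The main difficulty is analytic. The velocity of the flow is obtained by solving two elliptic equations whose coefficients involve the curvature of the moving surface, so it is not evident that the flow exists. We show that its linearization is a transport equation up to a bounded operator.

### C. Organization

Section II recalls what we need about MTSs. Section III states the selection principle, and Section IV the existence and uniqueness results. Section V treats the two laws, and Section VI discusses the scope of the results. The analysis is in the Appendix.

Space-time is 4-dimensional, with signature $-,+,+,+$. All fields are smooth, and convergence refers to the $C^\infty$ topology unless stated otherwise. Einstein's equations are used only to write $R_{ab}k^ak^b=8\pi G\,T_{ab}k^ak^b$ for null $k^a$.

## II. Marginally trapped surfaces: A brief overview

### A. Deformations

Let $S$ be a closed, connected, embedded space-like 2-surface with future null normals $k^a$ and $n^a$, normalized by $k\cdot n=-1$. Denote its metric, derivative operator and Gauss curvature by $q_{ab}$, $D$ and $\mathcal K$. Let $\omega_a=-q_a{}^cn_b\nabla_ck^b$, let $\sigma_{ab}$ be the shear of $k^a$, and set

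$$\mathcal E=\sigma_{ab}\sigma^{ab}+R_{ab}k^ak^b .$$

The null energy condition (NEC) implies $\mathcal E\ge0$.

*Definition 1:* $S$ is an *MTS* if $\theta_{(k)}=0$.

Deform an MTS along $X=ak-bn$, and let $\kappa_X=-n_b X^a\nabla_ak^b$. The standard variation formulas (Sec. II of [5]) are

$$\delta_X\,d^2V=-b\,\theta_{(n)}\,d^2V,\qquad \delta_X\theta_{(k)}=Lb-\mathcal E a, \tag{2.1}$$

$$\delta_X\theta_{(n)}=-\kappa_X\theta_{(n)}-L^\dagger a+\underline{\mathcal E}\,b . \tag{2.2}$$

Here $\underline{\mathcal E}=\frac12\theta_{(n)}^2+|\sigma_{(n)}|^2+R_{ab}n^an^b$, and the stability operator and its adjoint are

$$L=-(D-\omega)^2+\mathcal K-G_{ab}k^an^b,\qquad L^\dagger=-(D+\omega)^2+\mathcal K-G_{ab}k^an^b. \tag{2.3}$$

Under $(k,n)\to(e^{\phi}k,e^{-\phi}n)$ we have $\omega\to\omega+d\phi$, $L\to e^{\phi}Le^{-\phi}$ and $L^\dagger\to e^{-\phi}L^\dagger e^{\phi}$.

*Definition 2:* An MTS is *strictly stable* if the principal eigenvalue of $L$ is positive.

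This is equivalent to the existence of $b>0$ with $Lb>0$. It implies that $L$ and $L^\dagger$ are invertible, and that their inverses map non-negative, non-zero functions to positive functions [8]. Under the NEC it agrees with the notion of strict stability used by APS.

By (2.1), a deformation preserves $\theta_{(k)}=0$ if and only if

$$Lb=\mathcal Ea. \tag{2.4}$$

Thus $a$ is free and determines $b$. This is the ambiguity that we wish to remove.

### B. Equilibrium

Consider an IHS with symmetry null normal $\mathring\xi$ and constant surface gravity $\kappa>0$. Drag any cut along $\mathring\xi$, and take $k=\mathring\xi$. Then $\mathcal E=0$ and $\theta_{(n)}$ is time independent. Equation (2.2) with $a=1$, $b=0$ gives

$$L^\dagger1=-\kappa\,\theta_{(n)} . \tag{2.5}$$

A closely related identity was used by Mars to study stability [15]. It shows that $G_{ab}k^an^b$ is time independent. This quantity is also independent of the choice of $n$, since $G^a{}_b\mathring\xi^b\propto\mathring\xi^a$.

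Choose a coordinate $v$ with $\partial_v=\mathring\xi/\kappa$. The cut $v=f(x)$ has the same metric as the cut $v=0$, and its rotation 1-form is

$$\omega_f=\omega_0+df. \tag{2.6}$$

The stability operators of all cuts are therefore conjugate. If one cut is strictly stable, all are. This is the case for subextremal Kerr horizons (App. C of [5]).

The condition $D\cdot\omega_f=0$ fixes $f$ up to a constant. Its solutions are the *good cuts* of Ashtekar, Beetle and Lewandowski [16]. The maps $f\mapsto f+w$, with $w\in C^\infty(S)$, are the *supertranslations*.

## III. Selecting a horizon: Strategy

### A. The variational principle

For two solutions $X$, $X'$ of (2.4), define

$$\mathcal D(X,X')=\oint_S \mathcal E\,a\,a'\;d^2V. \tag{3.1}$$

This does not depend on the scaling of $k$. In the membrane picture [17], $\mathcal D(X,X)/8\pi G$ is the power dissipated by shear and by infalling matter when time is measured by $X$. Following Onsager, we select the evolution that maximizes

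$$\delta_XA-\tfrac12\mathcal D(X,X). \tag{3.2}$$

No dimensionful constant enters, and changing the factor $\frac12$ would only rescale time.

To find the maximum on a strictly stable MTS, solve

$$L^\dagger u=-\theta_{(n)},\qquad Lb_\circ=\mathcal E u, \tag{3.3}$$

and set

$$\beta=uk,\qquad Z=\beta-b_\circ n. \tag{3.4}$$

By the transformation rules below (2.3), $\beta$ and $Z$ are independent of the scaling of $k$. The first equation in (3.3) was used by Engelhardt and Wall to locate an extremal surface on an auxiliary stationary null hypersurface [18]. The second says that $Z$ satisfies (2.4).

For any $X$ satisfying (2.4), integration by parts gives

$$\delta_XA=\oint b\,L^\dagger u\;d^2V=\oint u\,Lb\;d^2V=\mathcal D(Z,X). \tag{3.5}$$

So $Z$ is the gradient of the area, and

$$\delta_XA-\tfrac12\mathcal D(X,X)=\tfrac12\mathcal D(Z,Z)-\tfrac12\mathcal D(X-Z,X-Z). \tag{3.6}$$

Under the NEC, $Z$ therefore maximizes (3.2). It is the only maximizer if $\mathcal E>0$ on a dense set. Where $\mathcal E$ vanishes on an open set the principle leaves $a$ free. There we keep $a=u$, a prescription that makes no reference to $\mathcal E$.

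*Definition 3:* An MTS is *admissible* if it is strictly stable and $u>0$.

Admissibility is an open condition. Every strictly stable MTS with $\theta_{(n)}<0$ is admissible. In particular, so are the leaves of the space-like DHSs considered by APS.

*Definition 4:* A *gradient horizon* is a smooth map $F$ from $I\times S$ into space-time, with $I$ an interval, such that each $S_t=F(t,S)$ is an admissible MTS and

$$\partial_tF=Z[S_t]. \tag{3.7}$$

We call the dimensionless parameter $t$ *thermal time*.

### B. Two limits

On a strictly stable IHS with $\kappa>0$, equations (2.5) and (3.3) give $u=1/\kappa$ and $b_\circ=0$. Hence *every* cut is admissible, whatever the sign of $\theta_{(n)}$, and

$$Z=\mathring\xi/\kappa. \tag{3.8}$$

In equilibrium the gradient flow is the symmetry flow.

On a round MTS in a spherically symmetric space-time, $u=-\theta_{(n)}/(\mathcal K-G_{ab}k^an^b)$. Thus $\beta$ is the Kodama vector divided by Hayward's surface gravity [19]. In the Vaidya space-time with mass function $m(v)$, the gradient horizon through a round MTS is $r=2Gm(v)$, and $dt=dv/4Gm(v)$.

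## IV. Existence, uniqueness and the supertranslation group

### A. Black holes far from equilibrium

**Theorem 1.** *Let $S_0$ be an admissible MTS of a smooth metric $g$.*

*(i) There is a unique maximal gradient horizon $F$, defined on an open interval $I\ni0$, for which $F(0,\cdot)$ is the inclusion of $S_0$.*

*(ii) If $I$ has a finite end point, no sequence of leaves with $t$ tending to that end point converges to an admissible MTS.*

*(iii) Let $I'\subset I$ be a compact interval containing $0$. Suppose $g'$ is close enough to $g$ near $F(I'\times S)$, and $S_0'$ is an MTS of $g'$ close enough to $S_0$. Then the gradient horizon of $(g',S_0')$ exists on $I'$ and is close to $F$ there.*

The proof is in the Appendix. We note three consequences.

First, $F$ is an immersion, because $u>0$, and $Z\cdot Z=2ub_\circ$. Under the NEC, the maximum principle shows that the tube is null along leaves with $\mathcal E\equiv0$ and space-like along all other leaves. Wherever $\theta_{(n)}<0$ also holds, the space-like parts are locally DHSs in the sense of APS. The tube and its area are smooth across the transitions.

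Second, each portion of the tube is determined by $S_0$ and by the metric in an arbitrarily small neighborhood of that portion. No slicing and no asymptotic structure enter.

Third, any isometry that preserves $S_0$ and its future outgoing null direction preserves every leaf. In particular, axisymmetry is inherited.

*Remarks:*

1. No energy condition is used in Theorem 1. If $\mathcal E\le0$ and $\mathcal E\not\equiv0$, as in evaporation, then $b_\circ<0$. The tube is then time-like and its area decreases.

2. An initial datum cannot be dispensed with in general. Take a contracting, spatially flat Friedmann universe with Hubble rate $H$, whose pressure is $\nu$ times its density, with $\frac13<\nu\le1$. Every sphere of radius $1/|H|$ is an MTS with $\theta_{(n)}<0$ and $\omega=0$. It is admissible, because $\mathcal K-G_{ab}k^an^b=\frac12(3\nu-1)H^2>0$. A covariant rule that returned one tube from the metric alone would have to return a translation invariant tube. But the orbits of the translations are the slices $\mathbb R^3$, which are not of the form $I\times S$.

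### B. Black holes that reach equilibrium

An equilibrium phase supplies the missing datum.

*Definition 5:* A black hole *settles down* if space-time contains a region with coordinates $(v,\rho,x)\in(v_0,\infty)\times[-\rho_0,\rho_0]\times S$, carrying a second Lorentzian metric $g_\infty$, such that:

(i) $\partial_v$ is a Killing field of $g_\infty$;

(ii) $\rho=0$ is a strictly stable IHS of $g_\infty$, with future null normal $\partial_v$ of unit surface gravity;

(iii) for some $\eta>0$, the difference $g-g_\infty$ and each of its coordinate derivatives are $O(v^{-1-\eta})$.

The main example is a remnant that approaches a subextremal Kerr metric with a power-law tail. Let $\Phi_t$ denote the translation $v\mapsto v+t$, and let $C_f$ be the cut $\{v=f(x),\ \rho=0\}$.

**Theorem 2.** *Suppose that the black hole settles down.*

*(i) For every $f\in C^\infty(S)$ there is a unique maximal family of leaves $S^f_t$ that forms a gradient horizon, exists for all large $t$, and satisfies $\Phi_{-t}S^f_t\to C_f$ as $t\to\infty$.*

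*(ii) Each cut has a neighborhood $\mathcal O$ and a time $t_0$ with the following property. If $S'$ is an MTS and $\Phi_{-t}S'\in\mathcal O$ for some $t\ge t_0$, then $S'=S^f_t$ for some $f$.*

*(iii) Let $w\in C^\infty(S)$. For large $t$ the leaves $S_t^{f+\epsilon w}$, $0\le\epsilon\le1$, depend smoothly on $\epsilon$. Write the $k$-component of their normal $\epsilon$-velocity as $w_t\,\beta$. Then $w_t\to w$ as $t\to\infty$, uniformly in $\epsilon$ and $x$.*

The proof is in the Appendix. Part (ii) says that the horizons in (i) include all gradient horizons that come close to a cut at a late enough time.

**Corollary 1.** *Supertranslations act simply transitively on these horizons by $w\cdot S^f=S^{f+w}$. Constant supertranslations shift thermal time. Up to such a shift, exactly one of the horizons satisfies $D\cdot\omega\to0$ as $t\to\infty$, where $\omega$ is computed with $k=\beta$.*

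*Proof.* The first statement follows from Theorem 2(i). For constant $c$ we have $\Phi_{-t}S^f_{t+c}\to C_{f+c}$, so $S^{f+c}_t=S^f_{t+c}$ by uniqueness. Finally, $\beta$ depends continuously on the surface and the metric. By (3.8) and (2.6), $\omega$ on $S^f_t$ therefore tends to $\omega_0+df$. This limit is divergence-free for exactly one $f$ modulo constants. ∎

We call this horizon, extended as far as Theorem 1 allows, the *canonical horizon* of the final equilibrium.

The same proofs apply with $v\to-\infty$, for a black hole that starts from equilibrium. The selection then makes no reference to the future. If the initial phase is exactly a strictly stable IHS with $\kappa>0$, no Killing field is needed. One applies Theorem 1 to a good cut, and by (3.8) all good cuts give the same tube.

The canonical horizon exists for all time in a class of processes where the black hole changes by an arbitrarily large amount.

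**Corollary 2.** *Let $g_0$ be spherically symmetric, with a compact tube of round admissible MTSs joining an initial to a final strictly stable IHS with $\kappa>0$. Let $g_\epsilon$ be a smooth family of metrics, without symmetry, in which both IHSs persist, depend smoothly on $\epsilon$, and are complete to the past and future respectively. For small $\epsilon$, the gradient horizon through the good cuts of the initial IHS exists for all $t\in\mathbb R$. At late times its leaves are cuts of the final IHS.*

*Proof.* For $\epsilon=0$ the gradient horizon is round, so it is the given tube. It reaches a cut $S_T$ in the interior of the final IHS in finite thermal time. The initial good cuts depend continuously on $\epsilon$. By Theorem 1(iii), the perturbed horizon therefore reaches an MTS close to $S_T$.

By Appendix A.2, the MTSs near $S_T$ are uniquely labelled by one function. The cuts of the final IHS of $g_\epsilon$ are MTSs and realize every such label, so the MTS reached is one of them. On both IHSs the flow is (3.8), which is complete. ∎

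## V. Thermodynamics on gradient horizons

Write $\mathcal E_\beta=u^2\mathcal E$. Setting $X=Z$ in (3.5) gives

$$\frac{dA}{dt}=\oint_{S_t}\mathcal E_\beta\;d^2V . \tag{5.1}$$

### A. The first law

Let the leaves be spheres with areal radius $R$, and let $J$ be their angular momentum as defined by APS. As in [4], assume that $J$ varies smoothly and that $R^2>2G|J|$. The Kerr mass

$$M=\frac{\sqrt{R^4+4G^2J^2}}{2GR}$$

then defines $\mathring\kappa>0$ and $\mathring\Omega$ by $dM=(\mathring\kappa/8\pi G)\,dA+\mathring\Omega\,dJ$. Set

$$\xi=\mathring\kappa\,\beta,\qquad d\tau=dt/\mathring\kappa .$$

The evolution vector for the time $\tau$ is $\mathring\kappa Z$, whose outgoing part is $\xi$. Multiplying (5.1) by $\mathring\kappa^2/8\pi G$ gives

$$\frac{\mathring\kappa}{8\pi G}\frac{dA}{d\tau}=\oint\Big(T_{ab}\xi^a\xi^b+\frac{|\sigma_{(\xi)}|^2}{8\pi G}\Big)\,d^2V. \tag{5.2}$$

Between any two leaves we therefore have

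$$\Delta M=\int d\tau\oint\Big(T_{ab}\xi^a\xi^b+\frac{|\sigma_{(\xi)}|^2}{8\pi G}\Big)\,d^2V+\int\mathring\Omega\;dJ , \tag{5.3}$$

where $dJ$ is the angular momentum flux given by the momentum constraint [3,4].

Equation (5.2) is the Hawking–Hartle formula, but here it is exact. The null vector that measures the energy is also the one that advances the horizon, and no $\zeta_a$ term appears. The vector $\xi$ is future directed and is fixed by the instantaneous MTS. The corresponding vector of APS is proportional to $d(\mathring\kappa A)/dR$, and so depends on the rate of spin-up along the chosen DHS.

On the canonical horizon, $A$, $J$, $M$, $\mathring\kappa$ and $\mathring\Omega$ are definite functions of $\tau$, up to the choice of its origin. The same is true of each flux in (5.3).

### B. The second law and the transformation of entropy

Assume the NEC. By (5.1) the entropy $A/4G$ is non-decreasing, and it increases strictly whenever $\mathcal E\not\equiv0$. Pointwise negativity of $\theta_{(n)}$ is not required. For any other evolution $X$ of the same leaf, (3.5) and the Cauchy–Schwarz inequality give

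$$(\delta_XA)^2\le \mathcal D(X,X)\,\mathcal D(Z,Z). \tag{5.4}$$

Thus no other DHS produces entropy faster at the same dissipation.

Now let the black hole settle down, and let $A_f(t)$ be the area of $S^f_t$.

**Theorem 3.** *Under a supertranslation $w$, for large $t$,*

$$\frac{\partial}{\partial\epsilon}A_{f+\epsilon w}(t)=\oint w_t\,\mathcal E_\beta\;d^2V,\qquad w_t\to w. \tag{5.5}$$

*If the NEC holds and $c_-<\min w$, $c_+>\max w$, then for all large $t$*

$$A_f(t+c_-)\le A_{f+w}(t)\le A_f(t+c_+). \tag{5.6}$$

*Proof.* The $\epsilon$-velocity preserves $\theta_{(k)}=0$ and has $a=w_tu$. So (5.5) follows from (3.5) and Theorem 2(iii).

Write $A(t,\epsilon)=A_{f+\epsilon w}(t)$. For large $t$ we have $c_-\le w_t\le c_+$ for all $\epsilon\in[0,1]$. Since $\mathcal E_\beta\geq0$, equations (5.1) and (5.5) give

$$c_-\,\partial_tA\le\partial_\epsilon A\le c_+\,\partial_tA .$$

Hence $A(t+(1-\epsilon)c_+,\epsilon)$ is non-increasing in $\epsilon$, and $A(t+(1-\epsilon)c_-,\epsilon)$ is non-decreasing. Comparing $\epsilon=0$ with $\epsilon=1$ gives (5.6). ∎

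For constant $w$, (5.5) reduces to the second law (5.1). For general $w$ it resembles the change of the Bondi mass under a supertranslation of the cut, with $\mathcal E_\beta$ in place of the squared news.

## VI. Discussion

### A. Summary

The laws of APS hold on each of a family of horizons labelled by a function of three variables. Steepest entropy ascent reduces this freedom to the choice of one MTS, and the Friedmann example shows that no covariant rule can do without such a choice in general. When there is an equilibrium phase, the remaining freedom is the supertranslation group, and the good cuts remove it. The result is one horizon, with its own clock, on which both laws are exact.

### B. Remarks

1. The selection principle is a physical postulate. What we have proved is that it defines a unique evolution with the properties stated above. The group of Corollary 1 acts on gradient horizons, not on arbitrary DHSs. As at null infinity, its action refers to the asymptotic coordinates.

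2. In general Theorem 1 is local in time. We have proved existence for infinite times only under the hypotheses of Theorem 2 or Corollary 2. We do not claim that a gradient horizon connects the progenitors of a merger to the remnant.

3. The Kerr formulas and the inequality $R^2>2G|J|$ enter only in Section V.A. All other results allow electric charge, a cosmological constant and arbitrary matter.

4. In Corollary 2, the horizon that starts on good cuts need not end on good cuts. The mismatch is a supertranslation modulo constants, and it is fixed by the space-time alone. The idea that a dynamical phase can supertranslate a horizon appears in [20]. The gradient flow gives this effect a definition that needs no slicing.

## Appendix: Well-posedness of the gradient flow

### A.1 Tame estimates

We use Hamilton's form of the Nash–Moser theory [21]. A map $P$ between graded Fréchet spaces is *tame* if it is continuous and locally satisfies $\|P(p)\|_j\le C_j(1+\|p\|_{j+r})$ for some $r$ and all $j$. It is *smooth tame* if it is smooth and all its derivatives are tame. We need the following facts.

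- Spaces of smooth sections over compact manifolds, with or without boundary, are tame. Non-linear differential operators and compositions are smooth tame. So is the inverse of an invertible linear elliptic operator, as a function of the coefficients and the source (Part II of [21]).
- Let $P$ be a smooth tame map between open subsets of tame spaces. Suppose that $dP(p)$ is invertible for all $p$, and that the family of inverses is continuous and tame. Then $P$ is locally invertible, with smooth tame inverse (Theorems II.3.1.1 and III.1.1.1 of [21]).

If $\mathcal P$ is tame, so is the path space $C([0,1];\mathcal P)$ with the supremum norms. Indeed, $\mathcal P$ is a tame summand of the exponentially decreasing sequences in a Banach space $\mathcal B$, and one replaces $\mathcal B$ by $C([0,1];\mathcal B)$. By compactness of $[0,1]$, smooth tame maps induce smooth tame maps of path spaces.

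On $C^\infty(S)$, let $\|\cdot\|_j$ be the $H^j$ norm. Call a family of linear operators $B(p)$ *of order zero* if it is a finite sum of finite products of factors of two kinds:

- multiplication by a function;
- $\Lambda^{-1}Q$, where $\Lambda$ is an invertible second order elliptic operator and $Q$ is a differential operator of order at most two.

All coefficients are required to be smooth tame functions of $p$. Near each $p$ there is then an $r$ such that

$$\|B(p)w\|_j\le C_j\big(\|w\|_j+\|p\|_{j+r}\|w\|_2\big),\qquad j\ge2. \tag{A1}$$

For single factors, (A1) follows from the interpolation estimates

$$\|cw\|_j\le C_j\big(|c|_{C^0}\|w\|_j+|c|_{C^j}\|w\|_0\big),\qquad \|w\|_j\le C_j\big(\|\Lambda w\|_{j-2}+|\Lambda|_{C^j}\|w\|_2\big).$$

It passes to products because any fixed norm of $p$ is locally bounded. The class is also closed under differentiation in $p$, since

$$(\Lambda^{-1}Q)'=\Lambda^{-1}Q'-(\Lambda^{-1}\Lambda')(\Lambda^{-1}Q).$$

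### A.2 A chart on the space of MTSs

Take coordinates $(v,\rho,x)$ on a compact neighborhood of an admissible MTS $S_0=\{v=\rho=0\}$, with $k\cdot\partial_\rho>0$. Nearby surfaces are graphs $v=f(x)$, $\rho=h(x)$. The metric $g$ on this neighborhood is treated as a parameter.

On each graph, normalize $k$ by $k\cdot\partial_\rho=1$. The normal part of $\partial_\rho$ is then $\alpha k-n$ for some function $\alpha$. We require that

$$\Lambda=L-\alpha\mathcal E$$

be invertible on $S_0$. This can always be arranged by taking $\partial_\rho=-n$ on $S_0$. It is automatic if $\mathcal E=0$.

The expansion $\theta_{(k)}(f,h,g)$ is smooth tame. By (2.1), its $h$-derivative at $S_0$ is $\Lambda$, so this derivative is elliptic and invertible nearby. Apply the inverse function theorem to $(f,h,g)\mapsto(f,\theta_{(k)},g)$. It shows that *the MTSs near $S_0$ are exactly the graphs $h=h(f,g)$, for a smooth tame map $h$.* Consequently $u$, $b_\circ$ and all geometric fields on the MTS are smooth tame functions of $(f,g)$.

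Let $\varphi=v-f(x)$. The form $d\varphi$ annihilates $\partial_\rho$ and the tangents to the graph, and hence also $\alpha k-n$. Since $d\varphi\ne0$, the function $c=d\varphi(k)$ vanishes nowhere.

Now vary $f$ by $w$ at fixed $g$. The displacement is $Y=w\,\partial_v+h'\partial_\rho$, with normal part $X=ak-bn$. We have $w=d\varphi(Y)=c\,(a-\alpha b)$ and $b=k\cdot Y$. Together with (2.4), these give

$$b=\Lambda^{-1}(\mathcal Ew/c),\qquad a=w/c+\alpha b,\qquad h'=b-w\,(k\cdot\partial_v). \tag{A2}$$

Thus $a$, $b$ and $h'$ are operators of order zero applied to $w$, and $w$ determines the normal velocity bijectively. A family of MTSs therefore has normal velocity $Z$ if and only if

$$\partial_tf=V(f,g):=d\varphi(Z)=c\,(u-\alpha b_\circ). \tag{A3}$$

### A.3 The linearized flow

**Lemma A.** *The derivative of $V$ has the form $d_fV\,w=U^A\partial_Aw+Bw$, where $U$ is a vector field on $S$ that is smooth tame in $(f,g)$, and $B$ is of order zero.*

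*Proof.* In components, $V=Z^v-Z^A\partial_Af$. Therefore

$$d_fV\,w=-Z^A\partial_Aw+d\varphi(\delta Z),$$

where $\delta Z$ is the variation of the components of $Z$ at fixed $x$. Set $U^A=-Z^A$.

The vector $\delta Z$ differs from $\nabla_XZ$ by Christoffel terms and by the derivative of $Z$ along the tangential part of $Y$. Both are algebraic in $Y$, so they are of order zero by (A2).

The tangential part of $\nabla_XZ$ contains first derivatives of $a$ and $b$, but $d\varphi$ annihilates it. To compute the normal part, use the fact that $Z$ is independent of the scaling of $k$, and extend $k$ along the variation with $\kappa_X=0$. The normal part is then $(\delta u)k-(\delta b_\circ)n$. Differentiating (3.3) gives

$$L^\dagger\delta u=-\delta\theta_{(n)}-(\delta L^\dagger)u,\qquad L\,\delta b_\circ=\mathcal E\,\delta u+u\,\delta\mathcal E-(\delta L)b_\circ. \tag{A4}$$

It remains to count derivatives of $(a,b)$, using the variation formulas in Sec. II B of [5].

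- $\delta q_{ab}$ contains no derivatives. Hence $\delta\mathcal K$ contains two.
- $\nabla_Xk=-(D-\omega)b$ and $\nabla_Xn=(D+\omega)a$ contain one. Hence $\delta(G_{ab}k^an^b)$ and $\delta(R_{ab}k^ak^b)$ contain one, while $\delta\sigma_{ab}$ and $\delta\theta_{(n)}$ contain two.
- $\delta\omega_a-D_a\kappa_X$ contains one, by the Ricci equation. Since $\kappa_X=0$, the variation of $D\cdot\omega$ contains two.

So, apart from $\mathcal E\,\delta u$, the right sides of (A4) are differential operators of order at most two applied to $(a,b)$. Their coefficients are smooth tame in $(f,g)$. Inverting first $L^\dagger$ and then $L$, and using (A2), shows that $\delta u$ and $\delta b_\circ$ are of order zero in $w$. ∎

### A.4 An existence lemma

**Lemma B.** *Let $V(f,\gamma)$ be smooth tame, with $\gamma$ in a tame space $\mathcal P$. Suppose that $d_fV=U\cdot\partial+B$, where $U$ and $B$ are smooth tame and $B$ satisfies (A1) with $p=(f,\gamma)$. Let $\gamma(t)$ be a continuous path, with $(f_*,\gamma(t_*))$ in the domain of $V$. Then there is $\epsilon_0>0$ such that, for all $(f_0,t_0)$ near $(f_*,t_*)$, the problem*

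$$\partial_tf=V(f,\gamma(t)),\qquad f(t_0)=f_0$$

*has a unique solution on $|t-t_0|\le\epsilon_0$. It depends smoothly on $f_0$ and continuously on the path $\gamma$.*

*Proof.* On paths parametrized by $\lambda\in[0,1]$, consider the smooth tame map

$$P(f,\epsilon,\tilde\gamma)=\Big(f-\epsilon\int_0^\lambda V(f,\tilde\gamma)\,d\lambda',\ \epsilon,\ \tilde\gamma\Big).$$

Its derivative is triangular. To invert it we must solve

$$w-\epsilon\int_0^\lambda(U\cdot\partial+B)w\,d\lambda'=y .$$

With $z=w-y$ this becomes

$$\partial_\lambda z=\epsilon\,(U\cdot\partial+B)(z+y),\qquad z(0)=0.$$

The transport term generates a flow of diffeomorphisms of $S$, and $B$ is bounded on each $H^j$ with $j\ge2$. Duhamel iteration therefore gives a unique solution in every $H^j$.

Next we estimate it. Commute $j$ derivatives through the equation and integrate the leading transport term by parts. The commutator obeys

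$$\|[\partial^j,U\cdot\partial]z\|_0\le C_j\big(|U|_{C^1}\|z\|_j+|U|_{C^j}\|z\|_1\big).$$

Together with (A1) this gives, for $|\epsilon|\le1$,

$$\partial_\lambda\|z\|_j\le C_j\Big(\|z\|_j+\|y\|_{j+1}+\|p\|_{j+r}\big(\|z\|_2+\|y\|_3\big)\Big).$$

Apply Grönwall's inequality, first for $j=2$ and then for general $j$. In the supremum norms,

$$\|w\|_j\le C_j\big(\|y\|_{j+1}+\|p\|_{j+r}\|y\|_3\big).$$

So the family of inverses is tame. It is also continuous, by this estimate and the identity $A_1^{-1}-A_2^{-1}=A_1^{-1}(A_2-A_1)A_2^{-1}$.

Hence $P$ is invertible near the point given by $\epsilon=0$ and the constant paths $f_*$, $\gamma(t_*)$. Apply $P^{-1}$ to the constant path $f_0$, with $\epsilon=\pm\epsilon_0$ and $\tilde\gamma(\lambda)=\gamma(t_0+\epsilon\lambda)$. This gives the solution, in the variable $t=t_0+\epsilon\lambda$, and its dependence on the data.

For uniqueness, suppose two solutions agree at some time. For nearby times their difference satisfies $\partial_tw=(\bar U\cdot\partial+\bar B)w$, where the bars denote averages along the segment joining the solutions. The $H^2$ estimate gives $w=0$. The set of times at which they agree is therefore open as well as closed. ∎

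If $\gamma(t)$ is smooth, differentiating the equation shows that the solution is smooth in $t$.

### A.5 Proof of Theorem 1

By Lemmas A and B with the constant path $\gamma=g$, equation (A3) has a unique local solution in each chart. The existence time is uniform for nearby data and metrics, and the leaves remain admissible because that condition is open.

The requirement that the normal velocity be $Z$ does not refer to a chart. The local solutions therefore patch to a unique maximal family of leaves. Reparametrizing the leaves by the flow of a time dependent vector field on $S$ removes the tangential velocity. This yields a unique $F$ and proves (i).

If leaves near a finite end point converged to an admissible MTS, the uniform existence time near that MTS would extend the solution beyond the end point. This proves (ii). For (iii), cover $I'$ by finitely many of the intervals of Lemma B and apply continuous dependence on each. ∎

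### A.6 Proof of Theorem 2

Fix a cut $C_{f_*}$. Replacing $v$ by $v-f_*(x)$ preserves $\partial_v$, so we may take $f_*=0$. Since $\mathcal E=0$ on the cut, these coordinates give a chart for $g_\infty$, after reversing $\rho$ if necessary. All nearby cuts are MTSs of $g_\infty$, and $Z=\partial_v$ on them by (3.8). Hence

$$h(f,g_\infty)=0,\qquad V(f,g_\infty)=1\quad\text{for all small } f. \tag{A5}$$

Let $g_t=\Phi_t^*g$. A surface $S_t$ is an MTS of $g$ exactly when $\Phi_{-t}S_t$ is an MTS of $g_t$. Label the latter by $f(t)$. Then $S_t$ lies at $v=t+f(t,x)$, and (A3) becomes

$$\partial_tf=V(f,g_t)-1. \tag{A6}$$

We now bring $t=\infty$ to a finite distance. Set

$$\mu=t^{-1-\eta/2},\qquad \chi=(g_t-g_\infty)/\mu,\qquad s=\int_t^\infty\mu\,dt'.$$

By Definition 5(iii), $(\mu,\chi)\to(0,0)$ as $s\to0$. Extend this path by zero to $s\le0$. By (A5), equation (A6) is equivalent to

$$\partial_sf=-\hat V(f,\mu,\chi),\qquad \hat V=\int_0^1d_gV(f,\,g_\infty+\lambda\mu\chi)\,\chi\;d\lambda. \tag{A7}$$

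The map $\hat V$ is smooth tame near $(0,0,0)$. Since mixed derivatives commute, $d_f\hat V$ is the $\lambda$-average of $(d_gU\,\chi)\cdot\partial+d_gB\,\chi$. The operator $d_gB\,\chi$ is of order zero by A.1, so its average satisfies (A1). Thus Lemma B applies to (A7), with the continuous path $\gamma(s)=(\mu,\chi)$.

Solving with data at $s=0$ gives a gradient horizon with the prescribed limit, which Theorem 1 extends maximally. Conversely, any gradient horizon with that limit gives a solution of (A7) that is continuous up to $s=0$, so it coincides with this one. This proves (i).

For (ii), note that $\Phi_{-t}S'$ is an MTS of $g_t$ close to the cut, so it is labelled by some small $f_0$. The existence time in Lemma B is uniform. For large $t$, the solution with data $f_0$ at $s(t)$ therefore extends to $s=0$, where it has a limit.

For (iii), cover the compact segment $f+\epsilon w$ by finitely many charts. By Lemma B the solution depends smoothly on $\epsilon$. Its $\epsilon$-derivative $\hat w$ is continuous in $(s,\epsilon)$ and equals $w$ at $s=0$. As $s\to0$ we have $\mathcal E\to0$, so $b_\circ\to0$, and (A3) and (A5) give $cu\to1$. Applying (A2) to $\hat w$ gives $b\to0$, and hence

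$$w_t=\frac au=\frac{\hat w}{cu}+\frac{\alpha b}{u}\longrightarrow w$$

uniformly. ∎
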